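\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Db}[1]{D^b_c(#1)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bR}{\mathbf R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
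\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Relative Fourier-Mukai transforms and finite supports]{Relative Fourier-Mukai transforms and finite supports: Weierstra\ss\ fibrations, abelian schemes and Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto described the groups of relative Fourier-Mukai transforms of Weierstra\ss\ fibrations, abelian schemes and Fano or anti-Fano fibrations. We give direct proofs of the three descriptions. They use neither the classification of the autoequivalences of the fibres nor the fibrewise criterion for equivalences. For Weierstra\ss\ fibrations, an elementary lemma on torsion in tensor products replaces stability and moduli spaces. For abelian schemes we remove the normality of the base and make two necessary corrections to the statement.
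\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

This paper concerns the group $\FM_T(\Db X)$ of relative Fourier-Mukai transforms of a fibration $X\to T$, that is, of the autoequivalences of $\Db X$ given by a kernel on $X\times_TX$. It always contains the \emph{trivial} transforms, generated by relative automorphisms, twists by line bundles and shifts. L\'opez Mart\'{\i}n, S\'anchez G\'omez and Tejero Prieto \cite{LST} described the whole group for three classes of fibrations. Our aim is to reach their descriptions by a shorter route.

The proofs in \cite{LST} start from the fibrewise criterion for equivalences \cite[Proposition 2.15]{HLS}, whose proof was recently completed in \cite{GLMP}. They then quote the classification of the autoequivalences of the fibres: \cite{HVdB,BK1} for curves of genus one, \cite{Or} for abelian varieties, and \cite{BO,Ba,SS} in the Fano and anti-Fano cases. For singular cubics this classification rests on Harder-Narasimhan filtrations and on a description of all $t$-structures. Next, every kernel is shown to be a shifted flat sheaf. In the Weierstra\ss\ case, that step and the construction of the map to $\SL_2(\bbZ)$ need fine moduli spaces, preservation of semistability and base change for WIT sheaves.

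None of these results is used here. Our strategy is to look only at supports, by means of the following form of an argument of Bondal and Orlov.

\begin{prop*}[Proposition \ref{p:finite}]
Let $X\to T$ be flat and projective, with $X$ connected. A relative Fourier-Mukai transform $\Phi$ is trivial if $\Phi(\cO_x)$ has finite support for every point $x$.
\end{prop*}

The main new step checks this hypothesis on a curve of genus one, smooth or not. It needs only one orthogonality relation.

\begin{prop*}[Proposition \ref{p:curve}]
Let $C$ be an integral projective curve of arithmetic genus one. Let $P,G\in\Db C$ be indecomposable of rank zero, with $P$ perfect. If $\bR\Gamma(C,P\otimes G)=0$, then $P$ and $G$ have finite support.
\end{prop*}

These two propositions lead to \cite[Theorem 2.8]{LST}.

\begin{thm*}[Theorem \ref{t:W}]
For a Weierstra\ss\ fibration $X\to T$ over a connected base there is an exact sequence
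$$1\to\Aut(X/T)\ltimes(2\bbZ\times\Pic^{\underline0}(X))\to\FM_T(\Db X)\xrightarrow{\tch}\SL_2(\bbZ)\to1,$$
where $\Pic^{\underline0}(X)$ consists of the line bundles of degree zero on every fibre.
\end{thm*}

For abelian schemes we combine the first proposition with the cohomology of the Poincar\'e bundle $\cP$.

\begin{thm*}[Theorem \ref{t:A}]
Let $X\to T$ be a projective abelian scheme over a connected base. Suppose that every class in $\NS(X\times_TX/T)\otimes\bbQ$ is the slope of a relatively simple, relatively semihomogeneous vector bundle. Then there is an exact sequence
$$1\to\bbZ\times\Heis(X/T)\to\FM_T(\Db X)\xrightarrow{\gamma_X}U(X\times_T\hat X)\to1,$$
where $\Heis(X/T)$ is the set $X(T)\times\hat X(T)\times\Pic(T)$ with the law
$$(a,u,M)(a',u',M')=(a+a',\,u+u',\,M\otimes M'\otimes(a,u')^*\cP^{-1}).$$
\end{thm*}

Abelian schemes over a normal base are projective \cite[Th\'eor\`eme XI 1.4]{Ray}, so this gives \cite[Theorem 3.26]{LST}, with two corrections. There the bundles are taken to be simple in the proof but not in the statement, and the kernel is written as a direct product. Examples \ref{e:heis} and \ref{e:simple} show that both corrections are needed.

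Lastly we recover \cite[Theorem 4.2]{LST}.

\begin{thm*}[Theorem \ref{t:F}]
For a Fano or anti-Fano fibration $X\to T$,
$$\FM_T(\Db X)\simeq\Aut(X/T)\ltimes(\Pic(X)\oplus\bbZ).$$
\end{thm*}

Section 1 proves the criterion for triviality. Sections 2, 3 and 4 treat Weierstra\ss\ fibrations, abelian schemes and Fano or anti-Fano fibrations, and are independent of one another. The tools are base change, Grothendieck duality, Riemann-Roch for curves and the basic theory of abelian schemes. Borrowed ideas are credited where they occur.

\subsubsection*{Conventions}
As in \cite{LST}, schemes are separated and of finite type over an algebraically closed field $\Bbbk$ of characteristic zero. They need not be reduced. Points are closed unless we say otherwise. We write $\Db X$ for the bounded derived category with coherent cohomology. Tensor products, duals and pull-backs of complexes are derived. By Nakayama's lemma, supports of bounded above coherent complexes commute with pull-back, and the support of a tensor product is the intersection of the supports. References to \cite{LST} are to the arXiv version.

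\section{Relative Fourier-Mukai transforms with finite supports}

Let $p\colon X\to T$ be flat and projective, with $X$ connected. Let $\pi_1,\pi_2$ be the projections of $X\times_TX$, let $\delta$ be the diagonal, and put $\cO_\Delta=\delta_*\cO_X$. We indicate pull-backs by writing arguments, and $\int_y$ denotes the derived direct image along the projection forgetting the variable $y$. These projections are flat, so $\int_y$ commutes with substitutions in the other variables. The functor with kernel $K\in\Db{X\times_TX}$ and the kernel of $\Phi^{K_2}\circ\Phi^{K_1}$ are
$$\Phi^K(G)(y)=\int_xG(x)\otimes K(x,y),\qquad (K_2*K_1)(x,w)=\int_yK_1(x,y)\otimes K_2(y,w).$$
The isomorphism classes of those $\Phi^K$ which are autoequivalences of $\Db X$ form the group $\FM_T(\Db X)$; see \cite[Propositions 2.9 and 2.10]{HLS} for the fact that inverses are again of this form. If $x$ is a point of the fibre $i_t\colon X_t\hookrightarrow X$ and $K_x$ is the restriction of $K$ to $\{x\}\times X_t$, then
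\begin{equation}\label{e:point}
\Phi^K(\cO_x)\simeq i_{t*}K_x.
\end{equation}

For $g\in\Aut(X/T)$, $L\in\Pic(X)$ and $n\in\bbZ$, we call the kernel $(1,g)_*L[n]$ and its functor $g_*(-\otimes L)[n]$ \emph{trivial}.

\begin{lem}\label{l:unique}
The trivial transforms form a group isomorphic to $\Aut(X/T)\ltimes(\Pic(X)\oplus\bbZ)$.
\end{lem}

\begin{proof}
Let $\theta$ be an isomorphism from $g_*(-\otimes L)[n]$ to the identity. Evaluating at $\cO_X$ and $\cO_x$ gives $n=0$, $L\simeq\cO_X$ and $g(x)=x$. For $a\in\cO_{X,x}$, linearity and naturality of $\theta$ on the sheaf $\cO_X/\fm_x^j$ give $\theta(g^\sharp a)=a\theta(1)=\theta(a)$. So $g^\sharp a-a\in\fm_x^j$ for all $j$, and $g=1$.
\end{proof}

The next lemma is a standard fact; compare \cite[Corollary 5.23]{Huy} and \cite[Proposition 1.12]{LST}. We prove it with the shifts allowed to vary.

\begin{lem}\label{l:graph}
Let $S$ be a connected $T$-scheme and $K\in\Db{S\times_TX}$. Suppose that, for every point $s\in S$, the restriction $K_s$ is a shift of some $\cO_y$. Then $K\simeq(1,g)_*L[n]$ for a $T$-morphism $g\colon S\to X$, a line bundle $L$ on $S$ and an integer $n$.
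\end{lem}

\begin{proof}
Let $\pi$ be the projection to $S$. The derived fibres of $\bR\pi_*K$ are one-dimensional and $S$ is connected, so $\bR\pi_*K\simeq L[n]$. The support of $K$ is proper and quasi-finite over $S$, hence finite. Therefore $K[-n]$ is a sheaf with direct image $L$. If $W$ is its scheme-theoretic support, the composite $\cO_S\to\pi_*\cO_W\hookrightarrow\mathcal End(L)=\cO_S$ is the identity. Thus $W\to S$ is an isomorphism, and $W$ is a graph.
\end{proof}

\begin{prop}\label{p:finite}
Let $\Phi^K\in\FM_T(\Db X)$. If every $K_x$ has finite support, then $K$ is trivial.
\end{prop}

\begin{proof}
We begin as in \cite{BO} and \cite[Lemma 4.5]{Huy}. The object $G=\Phi^K(\cO_x)$ has $\End(G)=\Bbbk$ and no negative self-extensions. In particular it is supported at one point $y$. Let $a\le b$ be the extreme degrees of its cohomology. Choose a surjection $\cH^b(G)\to\cO_y$ and an injection $\cO_y\to\cH^a(G)$. The composite
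$$G\to\cH^b(G)[-b]\to\cO_y[-b]\to\cH^a(G)[-b]\to G[a-b]$$
is non-zero on $\cH^b$. Hence $a=b$, the composite is invertible, and $G\simeq\cO_y[-b]$.

By Lemma \ref{l:graph}, $K\simeq(1,g)_*L[n]$, so $\bR g_*$ is an equivalence. Then $g$ is injective on points, hence finite. For all $F\in\Db X$ we have
$$\Hom(g_*\cO_X,g_*F)=\Hom(\cO_X,F)=\Hom(\cO_X,g_*F).$$
By Yoneda's lemma $\cO_X\to g_*\cO_X$ is an isomorphism, and so is $g$.
\end{proof}

For $P$ perfect and $G\in\Db X$, put $H(P,G)=\bR p_*(P^\vee\otimes G)$.

\begin{lem}\label{l:hom}
Let $\Phi\in\FM_T(\Db X)$. An object $P$ is perfect if and only if $\Phi P$ is, and then $H(\Phi P,\Phi G)\simeq H(P,G)$, naturally in $G$.
\end{lem}

\begin{proof}
An object $P$ is perfect if and only if, for each $G\in\Db X$, one has $\Hom(P,G[i])=0$ for $i\gg0$; for sufficiency take $G=\cO_x$. This condition is invariant under equivalences. For $N\in\Db T$, the projection formula gives $\Phi(p^*N\otimes P)\simeq p^*N\otimes\Phi P$. Hence
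\begin{align*}
\Hom(N,H(P,G))&=\Hom(p^*N\otimes P,G)\\
&=\Hom(p^*N\otimes\Phi P,\Phi G)=\Hom(N,H(\Phi P,\Phi G)),
\end{align*}
and Yoneda's lemma applies.
\end{proof}

\section{The relative Fourier-Mukai group of a Weierstra\ss\ fibration}

\subsection{Orthogonal complexes on integral curves of genus one}

Let $C$ be an integral projective curve of arithmetic genus one. It is Gorenstein, with $\omega_C\simeq\cO_C$. The rank of a complex is the alternating sum of the ranks of its cohomology sheaves, and its degree is its Euler characteristic. For $P$ perfect and $G\in\Db C$, Riemann-Roch reads
\begin{equation}\label{e:RR}
\chi(P^\vee\otimes G)=\rk P\deg G-\deg P\rk G.
\end{equation}

By the genus formula, $C$ has at most one singular point. If $(R,\fm)$ is its local ring and $\tilde R$ is the normalization, then $\tilde R/R$ has length one. So $\fm$ is the conductor, and it is an ideal of the principal ideal domain $\tilde R$. The following is an elementary case of a theorem of Huneke and Wiegand \cite[Theorem 3.1]{HW}. The description of torsion-free modules in the proof goes back to Bass \cite{Bass}. The zero module counts as free.

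\begin{lem}\label{l:tensor}
If $M,N$ are finitely generated $R$-modules and the ordinary tensor product $M\otimes_RN$ is torsion-free, then $M$ or $N$ is free.
\end{lem}

\begin{proof}
Suppose first that $M$ and $N$ are torsion-free and that neither is free. Write $M=R^r\oplus M'$, where $M'\ne0$ has no non-zero free summand. Then $\Hom(M',R)=\Hom(M',\fm)$ is an $\tilde R$-module. So is its dual, which is $M'$, because torsion-free modules over a one-dimensional Gorenstein domain are reflexive. Thus $M'$ is free over $\tilde R$. The same applies to $N$, so $\tilde R\otimes_R\tilde R$ is a summand of $M\otimes_RN$. Being torsion-free of rank one, it maps isomorphically onto $\tilde R$ by multiplication. This is absurd, since these two modules need four and two generators respectively.

In general, let $\bar M,\bar N$ be the quotients by torsion. The surjection $M\otimes_RN\to\bar M\otimes_R\bar N$ has torsion kernel, so it is bijective. By the first case we may assume that $\bar M$ is free. Then $M=\bar M\oplus M_{\rm tors}$ and $M_{\rm tors}\otimes_RN=0$, so $M_{\rm tors}=0$ or $N=0$.
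\end{proof}

\begin{prop}\label{p:curve}
Let $P,G\in\Db C$ be indecomposable of rank zero, with $P$ perfect. If $\bR\Gamma(C,P\otimes G)=0$, then $P$ and $G$ have finite support.
\end{prop}

\begin{proof}
On a curve the hypercohomology spectral sequence degenerates. So the cohomology sheaves of $P\otimes G$ have no sections, and hence no torsion. Let $M=\cH^m(P)$ and $N=\cH^n(G)$ be the highest non-zero cohomology sheaves. Their ordinary tensor product is $\cH^{m+n}(P\otimes G)$. By Lemma \ref{l:tensor}, one of them is free at the singular point, if there is one. The rest of the argument is symmetric in $P$ and $G$, so suppose it is $N$.

For a coherent sheaf $F$, the sheaf $\mathcal Ext^j(N,F)$ has finite support for $j=1$ and vanishes for $j\ge2$. Hence $\Ext^j(N,F)=0$ for $j\ge2$. It follows that the truncation triangle $\tau_{<n}G\to G\to N[-n]$ splits, and so $G\simeq N[-n]$. As $G$ has rank zero, its support is finite. Now $P\otimes G$ has finite support and no hypercohomology, so it is zero. Thus $\Supp P$ misses the non-empty set $\Supp G$, and it is finite too.
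\end{proof}

\subsection{The exact sequence for Weierstra\ss\ fibrations}

Let $p\colon X\to T$ be a Weierstra\ss\ fibration over a connected base: a flat projective morphism whose fibres are integral curves of arithmetic genus one, with a section $\sigma$ through the smooth locus. Then $\Sigma=\sigma(T)$ is a relative Cartier divisor, so $\cO_\Sigma$ is perfect.

For $P$ perfect on $X$, the column vector $v(P)=(\rk P_t,\deg P_t)$ does not depend on $t$, since its entries are the ranks of the perfect complexes $P$ and $\bR p_*P$. The vectors $e_1=v(\cO_X)$ and $e_2=v(\cO_\Sigma)$ are the standard basis of $\bbZ^2$. By \eqref{e:RR}, $\det(v(P),v(Q))$ is the rank of $H(P,Q)$. By Lemma \ref{l:hom}, this number is preserved by every $\Phi\in\FM_T(\Db X)$.

Let $\tch(\Phi)$ be the matrix $A$ with columns $v(\Phi\cO_X)$ and $v(\Phi\cO_\Sigma)$. Then $\det A=1$, and for $i=1,2$,
$$\det(v(\Phi P),Ae_i)=\det(v(P),e_i)=\det(Av(P),Ae_i).$$
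So $v(\Phi P)=Av(P)$ for all perfect $P$, and $\tch$ is a homomorphism to $\SL_2(\bbZ)$. It is the action on fibrewise rank and degree, as in \cite{LST}.

We need one non-trivial transform, the relative form of the Seidel-Thomas twist \cite{ST} by $\cO_X$. It is known to be an equivalence \cite{BK2}, \cite[Proposition 2.16]{HLS}, \cite[Theorem 1.7]{GL}. Here is a direct verification.

\begin{prop}\label{p:twist}
The ideal sheaf $\cI$ of the diagonal in $X\times_TX$ is the kernel of an equivalence.
\end{prop}

\begin{proof}
Put $\omega=\omega_{X/T}$ and $\cJ=\cI^\vee$. Since $\pi_1^!\cO_X=\pi_2^*\omega[1]$ and $\pi_1\delta=1$, duality for $\delta$ gives $\cO_\Delta^\vee\simeq\delta_*\omega^{-1}[-1]$. So $\cJ$ is a sheaf, and there is an exact sequence
$$0\to\cO_{X\times_TX}\xrightarrow{s}\cJ\to\delta_*\omega^{-1}\to0.$$
Both $\cI$ and $\cJ$ are flat over the first factor, so their functors preserve $\Db X$.

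The derived fibre of $\bR\pi_{1*}(\cI\otimes\pi_2^*\omega)$ at $x\in X_t$ is $\bR\Gamma(X_t,\fm_x)\simeq\Bbbk[-1]$. By duality for $\pi_1$, the complex $\bR\pi_{1*}\cJ$ is therefore a line bundle in degree zero. It is generated by $s$, which is injective on every fibre of $\pi_1$ because its cokernel is flat. Convolving $\cI\to\cO_{X\times_TX}\to\cO_\Delta$ with $\cJ$ gives a triangle
$$\cI*\cJ\to\pi_1^*\bR\pi_{1*}\cJ\to\cJ.$$
The second arrow is the evaluation map, which we have just identified with $s$. Hence $\cI*\cJ\simeq\delta_*\omega^{-1}[-1]$. Exchanging the factors of $X\times_TX$ fixes $\cI$ and $\cJ$ and reverses convolutions, so $\cJ*\cI$ is the same trivial kernel.
\end{proof}

\begin{thm}\label{t:W}
The following sequence is exact:
$$1\to\Aut(X/T)\ltimes(2\bbZ\times\Pic^{\underline0}(X))\to\FM_T(\Db X)\xrightarrow{\tch}\SL_2(\bbZ)\to1.$$
\end{thm}

\begin{proof}
The triangle $\Phi^\cI P\to p^*\bR p_*P\to P$ shows that $\Phi^\cI[1]$ has matrix $\mat1{-1}01$. The twist by $\cO_X(\Sigma)$ has matrix $\mat1011$. These generate $\SL_2(\bbZ)$, so $\tch$ is surjective.

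Let $\Phi=\Phi^K$ have matrix $1$. Fix $t\in T$ and put $o=\sigma(t)$. By base change, $K_o$ is the restriction of $\Phi\cO_\Sigma$ to $X_t$, so it is perfect of rank $0$ and degree $1$. For any other point $x\in X_t$, adjunction and \eqref{e:point} give
$$H^*(X_t,K_o^\vee\otimes K_x)=\Ext^*_X(\Phi\cO_\Sigma,\Phi\cO_x)=\Ext^*_X(\cO_\Sigma,\cO_x)=0.$$
Then $\rk K_x=0$ by \eqref{e:RR}. By \eqref{e:point}, $K_x$ and $K_o$ are indecomposable, and hence so is $K_o^\vee$. Proposition \ref{p:curve} shows that $K_o$ and $K_x$ have finite support, so $\Phi$ is trivial by Proposition \ref{p:finite}.

Finally, $g_*(-\otimes L)[n]$ has matrix $(-1)^n\mat10{\deg L_t}1$. This is the identity exactly when $n$ is even and $L\in\Pic^{\underline0}(X)$. Lemma \ref{l:unique} completes the proof.
\end{proof}

\section{The relative Fourier-Mukai group of an abelian scheme}

\subsection{Invertible kernels on abelian varieties}

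Let $A$ be an abelian variety of dimension $d$, with Poincar\'e bundle $\cP$ on $A\times\hat A$. Recall that $\int_u\cP(x,u)\simeq\cO_0[-d]$ \cite[\S13]{Mum}.

The next statement is essentially \cite[Proposition 4.11]{Or}, which rests on Mukai's theory of semihomogeneous bundles \cite{Muk} and on the Bondal-Orlov criterion for full faithfulness. We argue instead as for Schur's orthogonality relations, in the spirit of Polishchuk's analogy with Heisenberg groups \cite{Pol96}. For a vector bundle $E$, put $E'(y,x)=E(x,y)^\vee$.

\begin{prop}\label{p:schur}
Let $E$ be a vector bundle on $A\times A$ which is simple, that is, $\End(E)=\Bbbk$. Let $f$ be an automorphism of $A\times\hat A$. Suppose that for every point $(a,u)$, with $(b,v)=f(a,u)$,
\begin{equation}\label{e:cov}
E(x+a,y+b)\otimes\cP(x,u)\simeq E(x,y)\otimes\cP(y,v).
\end{equation}
Then $E'*E\simeq\cO_\Delta[-d]\simeq E*E'$.
\end{prop}

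\begin{proof}
The two sides of \eqref{e:cov} are families of simple bundles over the variety $A\times\hat A$, isomorphic at each point. By Grauert's theorem, the direct image of their sheaf of homomorphisms is a line bundle and commutes with base change. So \eqref{e:cov} holds with $(a,u)$ variable, up to a line bundle on $A\times\hat A$.

Tensor this isomorphism with its dual, written in the variables $(x',y)$, and apply $\int_y$. The line bundle and the factor $\cP(y,v)$ cancel. For $M=E'*E$ we obtain
$$M(x+a,x'+a)\otimes\cP(x-x',u)\simeq M(x,x'),$$
with $a,u,x,x'$ all variable. Put $W(x)=M(x,0)$. The substitutions $(a,u)=(-x',0)$ and $(a,x')=(0,0)$ give
$$M(x,x')\simeq W(x-x'),\qquad W(x)\otimes\cP(x,u)\simeq W(x).$$
Applying $\int_u$ to the second isomorphism gives
$$W\otimes\cO_0[-d]\simeq W\otimes_\Bbbk\bR\Gamma(\hat A,\cO_{\hat A}).$$
The left side is a finite sum of shifts of $\cO_0$, and $W$ is a summand of the right side. By Krull-Schmidt, $W$ is a sum of shifts of $\cO_0$.

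The derived fibre of $\cO_0[-j]$ at $0$ has one-dimensional cohomology in degrees $j-d$ and $j$. But $W(0)=\int_yE(0,y)\otimes E(0,y)^\vee$ lies in degrees $[0,d]$. Hence $W\simeq\cO_0^{\oplus m}[-d]$ for some $m$. Finally,
$$\bR\Hom(E,E)=\int_xM(x,x)=\bR\Gamma(A,\cO_A)\otimes_\Bbbk W(0)$$
has dimension $m$ in degree zero. So $m=1$ and $M\simeq\cO_\Delta[-d]$. Since $f$ is invertible, the hypothesis is unchanged on exchanging $(x,a,u)$ with $(y,b,-v)$. This gives the assertion for $E*E'$.
\end{proof}

\subsection{The exact sequence for abelian schemes}

Let $X\to T$ be a projective abelian scheme over a connected base, and put $Z=X\times_T\hat X$. We use the following standard facts; see \cite[Chapter 6]{GIT} and \cite{Mum}.
\begin{itemize}
\item (Rigidity.) A $T$-morphism of abelian schemes preserving zero is a homomorphism. A homomorphism is determined by its restriction to one fibre, and it is an isogeny if that restriction is.
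\item The normalized Poincar\'e bundle $\cP(x,u)$ is multiplicative in each variable. A line bundle on $S\times_TX$ which is fibrewise in $\Pic^0$ has the form $\cP(x,u)\otimes N$, for unique $u\in\hat X(S)$ and $N\in\Pic(S)$.
\item A line bundle $L$ defines a symmetric homomorphism $\varphi_L\colon a\mapsto T_a^*L\otimes L^{-1}$. It vanishes exactly when $L$ is fibrewise in $\Pic^0$, and it is an isogeny when $L$ is relatively ample. If $\psi$ is symmetric, then $2\psi=\varphi_L$ for $L=(1,\psi)^*\cP$.
\end{itemize}

For scheme-valued points $z=(a,u)$ and $z'=(a',u')$ of $Z$, put $B(z,z')=\cP(a,u')$. An automorphism $f=\mat{f_1}{f_2}{f_3}{f_4}$ of $Z$ is \emph{isometric} if its inverse is $f^\dag=\mat{\hat f_4}{-\hat f_2}{-\hat f_3}{\hat f_1}$. These automorphisms form the group $U(Z)$. The bundle $\Omega(z,z')=B(z,z')\otimes B(z',z)^{-1}$ identifies $Z$ with its dual, and expanding both sides shows that $\Omega(fz,z')\simeq\Omega(z,f^\dag z')$. So $f$ is isometric if and only if it preserves $\Omega$, that is, if and only if
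\begin{equation}\label{e:iso}
B(fz,fz')\otimes B(z,z')^{-1}\ \text{ is symmetric in $z$ and $z'$.}
\end{equation}

Let $U_z(x,y)=\cO_\Delta(x+a,y)\otimes\cP(y,u)$ be the kernel of $T_{a*}(-)\otimes\cP_u$. Multiplicativity of $\cP$ gives
\begin{equation}\label{e:law}
U_z*U_{z'}\simeq U_{z+z'}\otimes B(z,z')^{-1}.
\end{equation}

Let $\Phi=\Phi^K\in\FM_T(\Db X)$, and let $K^{-1}$ be a kernel of $\Phi^{-1}$. Each $K_x$ is a bounded complex on a smooth variety, so $K$ has bounded derived fibres and is perfect. The same holds for $K^{-1}$. By Proposition \ref{p:finite} and Lemma \ref{l:unique}, the only kernel of the identity is $\cO_\Delta$. Hence $K*K^{-1}\simeq\cO_\Delta\simeq K^{-1}*K$, and $\Phi$ determines $K$.

The idea of conjugating the kernels $U_z$ comes from \cite{Pol96,Or}; see also \cite{Rou}. Section 1 lets us do this directly over $T$.

\begin{prop}\label{p:gamma}
Let $z$ be the universal point of $Z$. There are a unique $f\in U(Z)$ and a line bundle $N$ on $Z$ such that
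\begin{equation}\label{e:conj}
K*U_z*K^{-1}\simeq U_{f(z)}\otimes N(z).
\end{equation}
The map $\gamma_X\colon\Phi\mapsto f$ is a group homomorphism.
\end{prop}

\begin{proof}
The left side is a perfect complex $C$ on $Z\times_TX\times_TX$, equal to $\cO_\Delta$ over the zero section of $Z$. Fix $t\in T$. For a point $w\in Z_t$, the restriction $C_w$ is an invertible kernel on $X_t\times X_t$. Let $V$ be the set of $w$ for which $\Supp C_w$ is finite over the first factor. It contains $0$, and it is open by properness and semicontinuity of fibre dimension. So $V+V=Z_t$. By Proposition \ref{p:finite}, $w\in V$ exactly when $C_w$ is trivial. Thus $V+V\subset V$ by \eqref{e:law}, and $V=Z_t$.

Lemma \ref{l:graph} now shows that $C$ is a shifted line bundle on the graph of a morphism $F\colon Z\times_TX\to X$. Restricting to $z=0$, we see that the shift is zero and $F(0,x)=x$. By rigidity, $F(z,x)=x+b(z)$. Use $z$ and $y=x+b(z)$ as coordinates on the graph. The line bundle is trivial for $z=0$ and each $Z_t$ is connected, so it has the form $\cP(y,v(z))\otimes N(z)$. This proves \eqref{e:conj} for a unique $f=(b,v)$, which preserves zero and is therefore an endomorphism.

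By uniqueness, $\gamma_X$ respects composition and the identity, so $f$ is an automorphism. Conjugating \eqref{e:law} by $K$ gives
$$B(fz,fz')\otimes B(z,z')^{-1}\simeq N(z)\otimes N(z')\otimes N(z+z')^{-1}.$$
The right side is symmetric, so $f$ is isometric by \eqref{e:iso}.
\end{proof}

\begin{prop}\label{p:kernel}
One has $\gamma_X(\Phi)=\mat10\psi1$ if and only if $\Phi\simeq T_{c*}(-)\otimes L[n]$, with $c\in X(T)$, $n\in\bbZ$ and $\varphi_L=\psi$. In particular, $\ker\gamma_X\simeq\bbZ\times\Heis(X/T)$.
\end{prop}

\begin{proof}
Shifts lie in $\ker\gamma_X$, and so do translations, by \eqref{e:law}. Up to a line bundle in the variable $a$, one has $L(y)\otimes L(y-a)^{-1}\simeq\cP(y,\varphi_L(a))$. So the twist by $L$ has image $\mat10{\varphi_L}1$.

Conversely, let $\gamma_X(\Phi)=\mat10\psi1$. For $z=(0,u)$, formula \eqref{e:conj} gives
$$K(x,y)\otimes\cP(x-y,u)\simeq K(x,y)\otimes N(0,u).$$
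Restrict this to a point $(x,y)\in\Supp K$ over $t$. We get $\cP(x-y,-)\simeq N(0,-)$ on $\hat X_t$, so $x$ determines $y$. By Proposition \ref{p:finite}, $\Phi\simeq g_*(-)\otimes L[n]$. Comparing scheme-theoretic supports in \eqref{e:conj} gives $g(x+a)=g(x)+a$, so $g$ is a translation. Then $\varphi_L=\psi$ by the first paragraph.

For $\psi=0$ we obtain the kernels $U_w\otimes M[n]$ with $w\in Z(T)$ and $M\in\Pic(T)$. They are pairwise distinct, and they multiply according to \eqref{e:law}.
\end{proof}

The following factorization is asserted in \cite{Or} and used in \cite{LST}; the need for a proof is pointed out in \cite{LT}. Large multiples of a polarization are used for a similar purpose in \cite{Pol12}. Let $U_0(Z)$ be the set of $f\in U(Z)$ such that $f_2$ is an isogeny.

\begin{lem}\label{l:factor}
Every $f\in U(Z)$ is a product of two elements of $U_0(Z)$.
\end{lem}

\begin{proof}
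Choose $L$ relatively ample and $m>0$ such that $\lambda=m\varphi_L^{-1}$ is a homomorphism $\hat X\to X$. For $n\neq0$, the matrix $h_n=\mat1{n\lambda}01$ lies in $U_0(Z)$, and $f=(fh_n)h_{-n}$. So it suffices to find $n\ne0$ such that $f_2+nf_1\lambda$ is an isogeny on one fibre.

From $ff^\dag=1$ we get $f_1\hat f_2=f_2\hat f_1$ and $f_4\hat f_1-f_3\hat f_2=1$. By the second equation $(\lambda\hat f_1,\hat f_2)$ is finite, so $L'=(\lambda\hat f_1,\hat f_2)^*(L\boxtimes L)$ is relatively ample. Let $i\in\Bbbk$ satisfy $i^2=-1$. By the first equation, on the Lie algebras of a fibre,
$$(f_2+if_1\lambda)\,\varphi_L\,(\hat f_2-i\lambda\hat f_1)=f_2\varphi_L\hat f_2+f_1\lambda\varphi_L\lambda\hat f_1=\varphi_{L'}.$$
This map is invertible. So the polynomial $\det(f_2+sf_1\lambda)$ is non-zero at $s=i$, and hence at all but finitely many integers.
\end{proof}

A vector bundle $E$ on an abelian variety $Y$ is \emph{semihomogeneous} if the closed subgroup
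$$\Upsilon(E)=\{(c,w)\in Y\times\hat Y: T_c^*E\simeq E\otimes\cP_w\}$$
has dimension $\dim Y$. A bundle on an abelian scheme is relatively simple, or relatively semihomogeneous, if it is so on every fibre. Its \emph{slope} is $[\det E]/\rk E$.

\begin{thm}\label{t:A}
Suppose that every class in $\NS(X\times_TX/T)\otimes\bbQ$ is the slope of a relatively simple, relatively semihomogeneous vector bundle. Then the following sequence is exact:
$$1\to\bbZ\times\Heis(X/T)\to\FM_T(\Db X)\xrightarrow{\gamma_X}U(X\times_T\hat X)\to1.$$
\end{thm}

\begin{proof}
By Proposition \ref{p:kernel} and Lemma \ref{l:factor}, it remains to lift an element $f\in U_0(Z)$. We choose the slope as in \cite{Or}. For $z=(a,u)$ and $f(z)=(b,v)$, put $\iota(z)=(a,b)$ and $\kappa(z)=(-u,v)$. Then $\iota\colon Z\to X\times_TX$ is an isogeny. The Poincar\'e bundle of $X\times_TX$, evaluated at $(\iota z,\kappa z')$, is the bundle in \eqref{e:iso}. So the rational homomorphism $\kappa\iota^{-1}$ is symmetric, and it is a rational multiple of some $\varphi_L$. The hypothesis then provides a relatively simple, relatively semihomogeneous bundle $E$, of some rank $r$, with $\varphi_{\det E}\circ\iota=r\kappa$.

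Fix $t$ and let $D=\{(c,w):\varphi_{\det E_t}(c)=rw\}$. This group is finite over $X_t\times X_t$. Taking determinants shows that $\Upsilon(E_t)\subset D$. By dimension, $\Upsilon(E_t)$ contains the identity component of $D$, and hence the connected subgroup $(\iota,\kappa)(Z_t)$. This says precisely that $E_t$ satisfies \eqref{e:cov}.

By Proposition \ref{p:schur} and Lemma \ref{l:graph}, each of $E'*E$ and $E*E'$ is a shifted line bundle on the graph of a morphism $X\to X$ which is the identity on every fibre. By rigidity such a morphism is a translation. So both kernels are trivial, and $\Phi^E$ is an equivalence. For a point $z\in Z_t$, formula \eqref{e:cov} means that $E_t*U_z\simeq U_{f(z)}*E_t$. Thus $\gamma_X(\Phi^E)$ and $f$ agree on $Z_t$, and they are equal by rigidity.
\end{proof}

The following two examples explain the differences from \cite[Theorem 3.26]{LST}. They play no part in the proofs.

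\begin{exe}\label{e:heis}
The group $\ker\gamma_X$ need not be commutative. Let $T$ be an elliptic curve and let $X=T\times T$ be the constant family. The hypothesis of Theorem \ref{t:A} holds, because on an abelian variety every rational class is the slope of a simple semihomogeneous bundle \cite{Muk}. Let $a$ be the diagonal section of $X$ and $u\ne0$ a constant section of $\hat X$. By \eqref{e:law}, the two products of $U_{(a,0)}$ and $U_{(0,u)}$ differ by the non-trivial line bundle $\cP_u$ on $T$.
\end{exe}

\begin{exe}\label{e:simple}
Without simplicity, the slope hypothesis always holds. Indeed, for a line bundle $L$ on an abelian scheme, the bundle $F=[n]_*L^{n}$ satisfies $T_{ny}^*F\simeq F\otimes\cP_{\varphi_L(y)}$ on each fibre. So it is relatively semihomogeneous, and taking determinants shows that its slope is $[L]/n$.

However, $\gamma_X$ need not be surjective, even over a smooth base. Obstructions of this kind are known; compare \cite{Pol02} and \cite[Example 4.4]{Lane}. Let $C$ be the genus two curve $y^2=x^5-x$, let $G=\Aut(C)$, and let $(A,\psi)$ be its polarized Jacobian. The line bundles inducing $\psi$ are the $\cO_A(C-c)$, parametrized equivariantly by $c\in\Pic^1(C)$. A class $c$ fixed by the hyperelliptic involution is a theta characteristic. It corresponds to one of the six branch points, or to a partition of them into two triples. The group $G$ permutes the branch points as the rotation group $S_4$ permutes the vertices of an octahedron. Since $A_4$ is already transitive on them, $G$ fixes no point of $\Pic^1(C)$.

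Let $V$ be the open subset of a faithful representation of $G$ on which the action is free. Put $T=V/G$ and $X=(A\times V)/G$. Then $\psi$ descends to $X$, and $\mat10\psi1$ is isometric. If it were in the image of $\gamma_X$, Proposition \ref{p:kernel} would give $L\in\Pic(X)$ with $\varphi_L=\psi$, and hence an equivariant morphism $V\to\Pic^1(C)$. As $V$ is rational, this morphism would be constant, and its value would be a fixed point.
\end{exe}

\section{The relative Fourier-Mukai group of a Fano or anti-Fano fibration}

Let $p\colon X\to T$ be a Fano or anti-Fano fibration: a flat projective morphism over a connected base, whose fibres are connected and Gorenstein, with ample anticanonical or canonical sheaf. We only use that $X$ is connected, without which the components could be shifted independently. The argument is that of Bondal and Orlov \cite{BO}, with duality over $T$ in place of Serre duality. Other relative versions are given in \cite{SS,Cal}.

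\begin{thm}\label{t:F}
Every relative Fourier-Mukai transform of $X$ is trivial. Thus
$$\FM_T(\Db X)\simeq\Aut(X/T)\ltimes(\Pic(X)\oplus\bbZ).$$
\end{thm}

\begin{proof}
Let $\Phi=\Phi^K$, and write $p^!\cO_T=\omega[d]$ with $\omega$ a line bundle. For $P$ perfect and $G\in\Db X$, duality gives
$$\Hom_X(G,P\otimes\omega[d])\simeq\Hom_T(H(P,G),\cO_T).$$
By Lemma \ref{l:hom} and Yoneda's lemma, $\Phi(P\otimes\omega)\simeq\Phi(P)\otimes\omega$. Take $P=\Phi^{-1}(\cO_X)$, so that $\Phi(P\otimes\omega^{-n})\simeq\omega^{-n}$ for all $n\in\bbZ$. For $x\in X_t$ we get
$$H^j(X_t,K_x\otimes\omega^n)\simeq\Hom(P\otimes\omega^{-n},\cO_x[j])\simeq\Hom(P,\cO_x[j]).$$
When $|n|$ is large and $\omega^n$ is ample on $X_t$, Serre vanishing identifies the left side with $H^0(X_t,\cH^j(K_x)\otimes\omega^n)$. So each $\cH^j(K_x)$ has constant Hilbert polynomial, and hence finite support. Proposition \ref{p:finite} and Lemma \ref{l:unique} finish the proof.
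\end{proof}

\end{document}
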